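\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cW}{\mathcal{W}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Rotational elliptic Weingarten surfaces]{Rotational elliptic Weingarten surfaces: convexity and the seventeen types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fern\'andez and Mira that there are exactly $17$ types of rotational elliptic Weingarten surfaces in $\R^3$. Along a profile curve, the sine of the tangent angle is a rescaled copy of one convex function of the radius, and the type records how the graph of this function enters and leaves a strip. The proof uses only calculus and uniqueness for ordinary differential equations. We also correct a borderline case in the criterion for bounded height, and deduce the halfspace theorem.
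\end{abstract}

\maketitle

\section{Introduction}

An \emph{elliptic Weingarten equation} for an oriented surface in $\R^3$ is a relation
\begin{equation}\label{W}
W(\kappa_1,\kappa_2)=0
\end{equation}
between the principal curvatures, where $W$ is $C^1$ and $W_{\kappa_1}W_{\kappa_2}>0$ on $W^{-1}(0)$. Constant mean curvature and constant positive Gauss curvature are the basic examples. Rotational solutions supply most of the barriers used in the global theory.

The complete rotational solutions were classified by Sa Earp and Toubiana \cite{ST1,ST2}, and the rotational solutions of linear relations by L\'opez and P\'ampano \cite{LP}. Fern\'andez and Mira \cite{FM} treated the general equation, allowing singularities. They proved that exactly $17$ types occur, $10$ of them singular, and determined which types belong to each equation. Their proof follows the orbits of a phase plane through four regimes, on both sides of the umbilic orbit. It relies on \cite{ST1,ST2} for the absence of umbilics and the shape of the complete examples, on \cite{GM} for the behavior at isolated singularities, and on \cite{ST2,LP} for the heights of the catenoids.

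The proof below needs none of these results. After possibly reversing the orientation, a non-umbilic profile with tangent angle $\theta$ and radius $x$ satisfies
$$\sin\theta=c\,U(x/c),\qquad c>0,$$
where $U$ is a fixed \emph{convex} function. The profile lives where the right-hand side lies in $[-1,1]$, and this set is an interval. Its outer end is of three kinds, according to the slope of $U$ at infinity. Its inner end is of three kinds, according to the initial point of the graph of $U$. The two ends can be examined separately, so nine families are obtained at once.

Several ingredients are known. The use of $\sin\theta$ as a function of $x$ is classical; it is the \emph{geometric linear momentum} of Carretero and Castro \cite{CC}, and a similar function appears in \cite{LRS}. The quadrature \eqref{X}, the formula for a change of orientation, the reflection at vertical tangents and the names of the surfaces are all in \cite{FM}. Our contribution is to use convexity and scaling in place of the case-by-case study of orbits.

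In Section \ref{s:eq} we reduce the problem to one side of the umbilic. In Section \ref{s:model} we construct $U$, and in Section \ref{s:ends} we describe the two ends of a profile.

In Section \ref{s:class} we prove the classification (Theorems \ref{t:class}, \ref{t:height} and \ref{t:17}). These results cover Theorems 5.1, 5.3, 5.4 and 6.2 of \cite{FM}, with one necessary change. The height criterion there is false in its borderline case when the equation is only $C^1$ (Remark \ref{r:counter}), and we replace it by an exact one. The list of types is unaffected. All references to statements in \cite{FM} are to the arXiv version of March 2022.

In Section \ref{s:half}, which the classification does not use, we give a short proof of the halfspace theorem of \cite{FM}.

\section{The elliptic Weingarten equation}\label{s:eq}

Order the principal curvatures so that $\kappa_1\ge\kappa_2$. A component of $W^{-1}(0)$ is a proper decreasing graph, so it crosses the diagonal once, and one of the two coordinates is unbounded on its part in $\{\kappa_1\geq\kappa_2\}$. After a choice of orientation this coordinate is $\kappa_1$. We therefore work in the same setting as \cite{FM}.

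\begin{definition}
Let $g\in C^1([\alpha,\infty))$ satisfy $g'<0$ and $g(\alpha)=\alpha$, and put $b=g(\infty)\in[-\infty,\alpha)$. The class $\cW_g$ consists of the connected oriented $C^2$ surfaces immersed in $\R^3$ with $\kappa_2=g(\kappa_1)$.
\end{definition}

Reversing the orientation replaces $g_+:=g$ by $g_-(t):=-g^{-1}(-t)$. Each $h\in\{g_+,g_-\}$ is a $C^1$ bijection $h:[a,q)\to(p,a]$ with $h'<0$, where
\begin{equation}\label{data}
(a,p,q)=(\alpha,b,\infty)\ \text{ for } g_+,\qquad (a,p,q)=(-\alpha,-\infty,-b)\ \text{ for } g_-.
\end{equation}

Let $\Sigma\in\cW_g$ be rotational about the $z$-axis. Off the axis, write its profile as $(x(s),z(s))$, with $x>0$, $(x',z')=(\cos\theta,\sin\theta)$ and unit normal $(-\sin\theta,\cos\theta)$. The principal curvatures are $\mu=\theta'$ and $\lambda=\sin\theta/x$, and
\begin{equation}\label{codazzi}
\lambda'=\frac{x'}{x}(\mu-\lambda).
\end{equation}

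At every point, either $\kappa_1>\alpha>\kappa_2$ or $\kappa_1=\alpha=\kappa_2$. If $\lambda\equiv\alpha$, then $\Sigma$ is totally umbilic, so it lies in a plane ($\alpha=0$) or a sphere ($\alpha\neq0$). If $\lambda>\alpha$ somewhere, we take $h=g_+$. If $\lambda<\alpha$ somewhere, we reverse the orientation and take $h=g_-$. We call these cases the \emph{positive} and \emph{negative branch}. On either branch, $\lambda>a$ at some point, and $\mu=h(\lambda)$ wherever $\lambda>a$. From now on we fix $h$ and treat both branches together.

\section{Rotational elliptic Weingarten surfaces: a convex model}\label{s:model}

Choose $t_0\in(a,q)$ and define
\begin{equation}\label{X}
X(t)=\exp\int_{t_0}^t\frac{dr}{h(r)-r},\qquad a<t<q.
\end{equation}
This function is strictly decreasing. Since $0<r-h(r)\le C(r-a)$ for $r$ near $a$, we have $X(a^+)=\infty$. Put $x_*=X(q^-)\geq0$, let $\Lambda:(x_*,\infty)\to(a,q)$ be the inverse of $X$, and set $U(x)=x\Lambda(x)$. Then
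\begin{equation}\label{U}
x\Lambda'=h(\Lambda)-\Lambda,\qquad U'=h(\Lambda).
\end{equation}

\begin{lemma}\label{l:U}
The function $U$ is $C^2$ and strictly convex, $U'$ increases from $p$ to $a$, and $U>ax$. The limit $\ell:=U(x_*^+)\in(-\infty,\infty]$ exists, and:
\begin{enumerate}
\item If $q<\infty$, then $x_*>0$ and $\ell=qx_*$.
\item If $q=\infty$, then $\ell>0$, and $\ell<\infty$ forces $x_*=0$.
\item If $p>-\infty$, then $\ell<\infty$.
\item If $a=0$, then $U(x)=x^{m+o(1)}$ as $x\to\infty$, where $m=h'(0)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\Lambda$ decreases from $q$ to $a$, $U'=h(\Lambda)$ increases from $p$ to $a$. Hence the positive function $U-ax$ is decreasing, and $\ell$ exists.

If $q<\infty$, the integrand in \eqref{X} is bounded near $q$, which gives (1). Let $q=\infty$. If $x_*>0$, then $U=x\Lambda\to\infty$ at $x_*$. If $x_*=0$, then $\ell=\sup(U-ax)>0$. This gives (2). In (3), $U'$ is bounded. For (4), integrate $(\log U)'=h(\Lambda)/(x\Lambda)=(m+o(1))/x$.
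\end{proof}

For $c>0$, consider the rescaled function
$$u(x)=c\,U(x/c)=x\Lambda(x/c),\qquad x>cx_*.$$
It satisfies $u'=h(u/x)$.

\begin{proposition}\label{p:model}
The profiles on the branch of $h$ are exactly the solutions of
\begin{equation}\label{sys}
x'=\cos\theta,\qquad \theta'=u'(x),\qquad\text{with}\quad \sin\theta=u(x),
\end{equation}
for some $c>0$. They contain no umbilic points and cannot reach the axis at a regular point of the surface.
\end{proposition}

\begin{proof}
On a maximal interval where $\lambda>a$, equation \eqref{codazzi} says that $\log x-\log X(\lambda)$ has derivative zero. So $x=cX(\lambda)$ for some $c>0$. Since $X(a^+)=\infty$, $\lambda$ cannot tend to $a$ at a point of the profile, and the interval is the whole profile. Likewise, $x\to0$ is possible only if $\lambda\to\infty$. Finally, $\lambda=\Lambda(x/c)$ gives $\sin\theta=u(x)$ and $\theta'=h(\lambda)=u'(x)$.

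Conversely, the two differential equations in \eqref{sys} form a $C^1$ system that preserves $\sin\theta-u(x)$. Where this quantity is zero, $\lambda=\Lambda(x/c)>a$ and $\mu=h(\lambda)<a$. Thus $\kappa_2=h(\kappa_1)$.
\end{proof}

\section{Singularities and ends of the profile curves}\label{s:ends}

\subsection{The fundamental arc}
Solutions of \eqref{sys} lie over the set
$$J=\{x>cx_*:\ |u(x)|\le1\}.$$
By Lemma \ref{l:U}, $u$ is strictly decreasing if $a\le0$, and it is positive and strictly convex if $a>0$. So $J$ is an interval, possibly empty, with $|u|<1$ in its interior. It is a single point only when $a>0$ and $\min u=1$, and then the surface is a cylinder.

We call $c$ \emph{admissible} if $J$ has interior points. In that case, by monotonicity or convexity, $u'\ne0$ at any endpoint of $J$ that belongs to $J$.

\begin{lemma}\label{l:arc}
An admissible $c$ determines one maximal profile, up to vertical translations and reflections in horizontal lines. It is made of the arc
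$$A:\qquad \frac{dz}{dx}=\frac{u}{\sqrt{1-u^2}},\qquad x\in J,$$
continued by reflection in the horizontal line through each end that lies over a point of $J$. The arc $A$ has finite length near every finite endpoint of $J$.
\end{lemma}

\begin{proof}
No solution stays over an endpoint of $J$, because $\theta'=u'\neq0$ there. Over the interior of $J$ we have $x'=\pm\sqrt{1-u^2}\neq0$. So a maximal solution sweeps out this interior along $A$ or its mirror image, with length element $dx/\sqrt{1-u^2}$.

Let $e$ be a finite endpoint of $J$. The length near $e$ is clearly finite unless $u\to\pm1$. If $u\to1$, then $u$ lies below a chord, so $1-u\ge k|x-e|$ near $e$ for some $k>0$. If $u\to-1$, then $a<0$, and $u'<a$ gives the same bound for $1+u$. In both cases the length is finite.

If $e\in J$, the solution therefore reaches $x=e$, say at $s=0$, with $\cos\theta(0)=0$. The pair $(x(-s),\,2\theta(0)-\theta(-s))$ solves \eqref{sys} with the same initial data. By uniqueness, the profile continues as its own mirror image.
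\end{proof}

\subsection{The two ends}
We call a parallel with vertical tangent planes a \emph{neck} or an \emph{equator} if $x$ has a local minimum or maximum there, respectively.

\begin{proposition}\label{p:ends}
Let $c$ be admissible. The outer end of $A$ is
\begin{itemize}
\item an equator with $u=1$, if $a>0$;
\item at $x=\infty$, with $u\to0$, if $a=0$;
\item an equator with $u=-1$, if $a<0$.
\end{itemize}
The inner end of $A$ is
\begin{itemize}
\item a neck with $u=1$ and $u'<0$, if $c\ell>1$;
\item an isolated singularity on the axis, if $c\ell\le1$ and $q=\infty$; there $\lambda\to\infty$, and $|\cos\theta|$ tends to the \emph{limit angle} $\nu=\sqrt{1-c^2\ell^2}$;
\item a singular circle of radius $d=cx_*$, if $c\ell\le1$ and $q<\infty$; there $\mu\to-\infty$ and $\sin\theta\to c\ell=qd$.
\end{itemize}
\end{proposition}

\begin{proof}
As $x\to\infty$, Lemma \ref{l:U} shows that $u$ tends to $\infty$, $0$ or $-\infty$ for $a>0$, $a=0$ or $a<0$. This gives the outer end.

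As $x\to cx_*$, we have $u\to c\ell$. If $c\ell>1$, then $J$ begins where $u$ descends through $1$. If $c\ell\le1$, then $J$ extends down to $cx_*$: to the left of a point of $J$ we have $u\le1$ by convexity, and $u\geq-1$ because $u$ is positive or decreasing. At this end $\lambda\to q$ and $\mu\to p$, so by \eqref{data} the curvature blows up. Items (1) and (2) of Lemma \ref{l:U} locate the singularity.
\end{proof}

\section{Rotational elliptic Weingarten surfaces: classification}\label{s:class}

It remains to list the admissible values of $c$ and to read off the shapes. The Gauss curvature is $K=uu'/x$. We use the conventions $1/\infty=0$ and $1/0=\infty$.

\subsection{Unduloids, catenoids and nodoids ($b<0$)}
Here $p<0<q$ on both branches, so $\ell>0$.

If $a\le0$, then $u$ decreases from $c\ell$ to $0$ or $-\infty$, and every $c$ is admissible. If $a>0$, then $U'$ changes sign where $\Lambda=\rho:=h^{-1}(0)$, so $0<\min U<\ell$. Then $c$ is admissible exactly when $c\min U<1$, and equality gives the cylinder of radius $1/\rho$.

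In particular, every $c$ with $c\ell\le1$ is admissible. By Proposition \ref{p:ends}, these values correspond bijectively to $\nu\in[0,1)$ if $q=\infty$ and $\ell<\infty$, and to $d\in(0,1/q]$ if $q<\infty$. We call the resulting surfaces \textbf{pinched} and \textbf{singular}, respectively.

The other admissible values give \textbf{regular} surfaces, which are complete by Lemma \ref{l:arc}. A neck of radius $\tau>0$ means $u(\tau)=1$ and $u'(\tau)<0$. This happens if and only if $a<1/\tau<q$, $h(1/\tau)<0$ and $c=\tau/X(1/\tau)$.

In all three cases $K<0$ near the inner end of $A$. The rest of the shape depends on the sign of $a$.

\smallskip
\textbf{Special unduloids} ($a>0$). Since $z'=u>0$, the surface is embedded. A regular unduloid is periodic, and its radius oscillates between a neck and an equator. A pinched or singular unduloid is generated by $A$ and its reflection across the equator. It is a sphere with two singular points or an annulus bounded by two singular circles.

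\smallskip
\textbf{Special catenoids} ($a=0$). Since $z'=u>0$ and $K<0$, the surface is embedded and $x$ is a strictly convex function of $z$. A regular catenoid is generated by $A$ and its reflection across the neck. A pinched or singular catenoid is generated by $A$ alone. It is a graph over the punctured plane or over the exterior of a disk.

\smallskip
\textbf{Special nodoids} ($a<0$). Along $A$, the angle $\theta$ decreases from some $\theta_0\in(0,\pi/2]$ to $-\pi/2$, so $z$ first rises and then falls. By convexity of $u$, $w=1/|\mu|=-1/u'$ is a strictly decreasing function of $\theta$. Hence the total change of $z$ along $A$ is
$$\int_{-\pi/2}^{\theta_0}w(\theta)\sin\theta\,d\theta\;<\;w(0)\int_{-\pi/2}^{\theta_0}\sin\theta\,d\theta=-w(0)\cos\theta_0\le0 .$$
So $A$ lies strictly above its equator, except at that endpoint. A pinched or singular nodoid is therefore an embedded symmetric sphere with two singular points or an embedded symmetric annulus with two singular circles. A regular nodoid is periodic, with nonzero vertical period. It is not embedded, because $A$ returns to the height of its neck and meets its mirror image there.

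\subsection{Footballs and bracelets ($b\ge0$)}
On the positive branch, $p\ge0$ and $q=\infty$, so $u$ increases from $c\ell\in(0,\infty)$ to $\infty$. Thus $J$ is nonempty, and $c$ is admissible, exactly when $c\ell<1$. These values correspond to $\nu\in(0,1)$.

On the negative branch, $q=-b\le0$, so $u$ decreases from $c\ell=-bd\le0$ to $-\infty$, where $d=cx_*$. Thus $J$ is nonempty, and $c$ is admissible, exactly when $d\in(0,1/b)$.

In both cases $z'=u\ne0$ and $K>0$, so $x$ is a strictly concave function of $z$, symmetric about the equator. The first surface is a convex sphere with two singular points, a \textbf{football}. The second is a convex annulus bounded by two singular circles, a \textbf{bracelet}.

We have proved the following theorem.

\begin{theorem}\label{t:class}
The class $\cW_g$ contains a plane if $\alpha=0$ and a sphere of radius $1/|\alpha|$ if $\alpha\ne0$. It contains a round cylinder if and only if $\alpha\ne0$ and $b<0$. Every other rotational surface in $\cW_g$ is, up to an isometry, an open piece of one of the surfaces below. On each branch, each parameter value gives exactly one surface.
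\begin{enumerate}
\item If $b\ge0$: the footballs with limit angle $\nu\in(0,1)$, and the bracelets with boundary radius $d\in(0,1/b)$.
\item If $b<0$: for each branch $h=g_\pm$, with $a,q$ as in \eqref{data} and $\ell$ as in Lemma \ref{l:U}, the surfaces in the corresponding row of this table.
\end{enumerate}
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|c}
 & regular & pinched & singular\\
 & (always) & (iff $q=\infty$, $\ell<\infty$) & (iff $q<\infty$)\\ \hline
$a>0$: unduloids & $1/q<\tau<1/\rho$ & $0\le\nu<1$ & $0<d\le1/q$\\
$a=0$: catenoids & $\tau>1/q$ & $0\le\nu<1$ & $0<d\le1/q$\\
$a<0$: nodoids & $\tau>1/q$ & $0\le\nu<1$ & $0<d\le1/q$
\end{tabular}
\end{center}
\end{theorem}

\begin{remark}
Let $b<0$, and write $\ell_\pm$ for the value of $\ell$ on the branch $g_\pm$. The positive branch has no singular circles, and it has pinched examples if and only if $\ell_+<\infty$. The negative branch has singular circles if and only if $b>-\infty$, and it has pinched examples if and only if $b=-\infty$ and $\ell_-<\infty$. For $\alpha>0$ the positive branch consists of unduloids and the negative one of nodoids; for $\alpha<0$ it is the other way round.

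Since $\ell=\lim_{t\to q}tX(t)$, the numbers $\ell_+$ and $\ell_-$ are, up to positive factors, the limits $\mathcal G(\infty)$ and $-\mathcal G(b)$ of \cite{FM}. So these are the existence conditions of \cite[Theorem 4.4]{FM}. (In the two pinched items of \cite[Theorem 5.4]{FM} the limits are misprinted as infinite.)
\end{remark}

\subsection{The height of the catenoids}
Let $\alpha=0$. The number $m=h'(0)$ equals $g'(0)$ on the positive branch and $1/g'(0)$ on the negative one.

\begin{theorem}\label{t:height}
The regular, pinched and singular catenoids of a branch have bounded height if and only if $\int^\infty U\,dx<\infty$. The height is bounded if $m<-1$ and unbounded if $m>-1$. If $m=-1$, it is unbounded provided that
\begin{equation}\label{dini}
\int_0^1\frac{|t+g(t)|}{t^2}\,dt<\infty .
\end{equation}
This last condition holds if $g'$ is H\"older continuous at $0$.
\end{theorem}

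\begin{proof}
The inner end of $A$ has finite length, and $dz/dx\sim cU(x/c)$ as $x\to\infty$. This proves the criterion, and Lemma \ref{l:U}(4) settles the case $m\ne-1$.

Let $m=-1$. Both $g_+$ and $g_-$ satisfy \eqref{dini} near $0$, since
\begin{equation}\label{swap}
t+g_-(t)=-(r+g(r))\qquad\text{for } t=-g(r).
\end{equation}
At $x=X(t)$ we have $xU=tX(t)^2$, and
$$\frac{d}{dt}\log\big(tX(t)^2\big)=\frac{h(t)+t}{t\,(h(t)-t)}$$
is integrable at $0$. So $xU$ has a positive limit as $x\to\infty$, and $\int^\infty U\,dx=\infty$.
\end{proof}

\begin{remark}\label{r:counter}
Some hypothesis is needed when $m=-1$. For large $x$, let $V(x)=1/(x\log^2x)$, and define $g$ near $0$ by $g(V/x)=V'$ and $g(0)=0$. Then
$$g'(V/x)=\frac{x^2V''}{xV'-V}\longrightarrow-1\qquad(x\to\infty).$$
So $g$ is $C^1$ with $g'<0$ on a small interval $[0,t_0]$, and $g'(0)=-1$. Extend it affinely to $[0,\infty)$. The function $U$ of the positive branch is a rescaling of $V$ near infinity, hence integrable there. The regular catenoids of this branch therefore lie in slabs. Also, $t+g(t)=(xV)'/x<0$ for small $t=V/x$.

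This contradicts Theorem 6.2 of \cite{FM} at $m=-1$, and also the halfspace Theorem 6.5 there, as stated for $g\in C^1$. It does not conflict with \cite{ST2}, whose Lipschitz hypothesis (recalled in \cite[Section 2.2]{EM}) gives $t+g(t)=O(t^2)$. Nor does it conflict with the asymptotic results of \cite{BGLZ}, where $g$ is $C^{1,1}$.
\end{remark}

\subsection{Summary of the classification}

\begin{theorem}[Fern\'andez--Mira]\label{t:17}
There are exactly $17$ types of rotational elliptic Weingarten surfaces:
\begin{itemize}
\item planes, spheres and cylinders \textup{(3 types)};
\item regular, pinched and singular unduloids and nodoids \textup{(6 types)};
\item regular, pinched and singular catenoids, of bounded or unbounded height \textup{(6 types)};
\item footballs and bracelets \textup{(2 types)}.
\end{itemize}
Seven types are complete and ten have singularities.
\end{theorem}

\begin{proof}
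The list is exhaustive by Theorem \ref{t:class}, and its entries are distinct. Indeed, the columns of the table differ in their inner ends. Among its rows, only the catenoids have unbounded radius, and only the nodoids have horizontal tangent planes. Every surface in the table has points with $K<0$, while footballs and bracelets have $K>0$.

To realize all the types, take $g(t)=\alpha-k(1-e^{\alpha-t})$ with $k>0$. Then $b=\alpha-k$, $g'(\alpha)=-k$, and $\ell_+<\infty$ by Lemma \ref{l:U}(3).
\begin{itemize}
\item $(\alpha,k)=(1,1)$ gives spheres, footballs and bracelets.
\item $(1,2)$ and $(-1,2)$ give cylinders and the six types of unduloids and nodoids.
\item $(0,2)$ and $(0,\frac12)$ give planes and, by Theorem \ref{t:height}, the six types of catenoids.\qedhere
\end{itemize}
\end{proof}

\section{The halfspace theorem}\label{s:half}

The class $\cW_g$ has the \emph{halfspace property} if every properly immersed surface in $\cW_g$ that has no boundary and lies in a halfspace is a plane. By Section \ref{s:class}, this requires $\alpha=0$ and unbounded height for the catenoids of both branches; in particular, $g'(0)=-1$. The next result is a corrected form of \cite[Theorem 6.5]{FM}. Its proof is a variant of the barrier argument of Hoffman and Meeks \cite{HM}.

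\begin{theorem}\label{t:half}
Let $\alpha=0$ and $g'(0)=-1$. Then $\cW_g$ has the halfspace property in each of these cases:
\begin{enumerate}
\item condition \eqref{dini} holds;
\item $t+g(t)$ does not change sign near $0$, and the catenoids of both branches have unbounded height.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $h=\min(g_+,g_-)$ on a small interval $[0,t_0]$. By \eqref{swap}, $h$ satisfies \eqref{dini} near $0$ in case (1), and $h$ equals $g_+$ or $g_-$ in case (2). Formulas \eqref{X} and \eqref{U} still define $C^1$ decreasing functions $\Lambda$ and $U$ on $[1,\infty)$. In both cases, the proof of Theorem \ref{t:height} gives $\int^\infty U\,dx=\infty$.

For small $\varepsilon>0$ and $x\ge2$, set $y=(x-1)/\varepsilon$ and $v(x)=x\Lambda(y)$. Then $\varepsilon U(y)\le v\le2\varepsilon U(1)$, and
\begin{equation}\label{strict}
v'=\Lambda(y)+\frac{x}{x-1}\big(h(\Lambda(y))-\Lambda(y)\big)<h(v/x).
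\end{equation}
Let $\varphi(x)=\int_2^x v/\sqrt{1-v^2}$ for $x\geq2$, and $\varphi=0$ for $x\le2$. Then $\varphi\to\infty$ as $x\to\infty$, and $\varphi\to0$ pointwise as $\varepsilon\to0$.

Let $\Sigma\in\cW_g$ be properly immersed, without boundary, and with $\inf_\Sigma z=0$. We write $x$ for the distance to the $z$-axis. The ratio $-g(t)/t$ lies between positive constants for bounded $t>0$. So near any horizontal tangent plane, $\Sigma$ is the graph of a solution $\psi$ of a uniformly elliptic linear equation $a^{ij}\psi_{ij}=0$. By Hopf's strong maximum principle \cite[Theorem 3.5]{GT}, such a solution is constant if it attains an interior minimum. Hence $\Sigma$ is a plane if it meets $\{z=0\}$.

Suppose it does not. By properness, $z\ge\delta>0$ on $\Sigma\cap\{x\le2\}$. Choose a point of $\Sigma$ with $z<\delta$, and then $\varepsilon$ so that $z+\varphi<\delta$ at this point. The proper function $z+\varphi$ attains its minimum on $\Sigma$, necessarily where $x>2$. There $\Sigma$ touches a vertical translate of the graph $z=-\varphi$ from above.

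For the downward normal, this graph has principal curvatures $v/x>v'$. The principal curvatures $k_1\ge k_2$ of $\Sigma$ for the same normal thus satisfy $k_1\le v/x$ and $k_2\le v'$. Also $k_1\geq0$, and $k_2$ equals $g_+(k_1)$ or $g_-(k_1)$. Therefore
$$v'\ge k_2\ge h(k_1)\ge h(v/x),$$
which contradicts \eqref{strict}.
\end{proof}

The following consequence contains the finite order case \cite[Corollary 6.7]{FM}.

\begin{corollary}
If $g$ is $C^2$ near $\alpha$, then $\cW_g$ has the halfspace property if and only if $\alpha=0$ and $g'(0)=-1$.
\end{corollary}

\begin{proof}
Necessity was noted above. Conversely, these conditions give $t+g(t)=O(t^2)$, so \eqref{dini} holds.
\end{proof}

\end{document}
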